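# Bounded geometry of geometrically finite maps from a single cross-ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yunping Jiang proved that the Markov partitions of a geometrically finite $C^{1+\alpha}$ map of the interval or circle have bounded geometry and bounded nearby geometry. His proof rests on his $C^{1+\alpha}$-Denjoy–Koebe distortion lemma. We give a short, self-contained proof that never estimates the derivative of an iterate. We follow the cross-ratio formed by a partition interval and its two neighbours, prove one inequality for a single application of the map, and sum it along the orbit.

## 1. Introduction

### The theorem

Let $M$ be a compact interval or a circle, parametrized by arc length. Let $f:M\to M$ be continuous, let $0<\alpha\le1$, and let $C$ be a finite set of interior points, called *critical points*. We assume the following.

* **(H1)** On $M\setminus C$ the derivative $f'$ exists, is nonzero, and is locally $\alpha$-Hölder. Each $c\in C$ has an exponent $\gamma_c\ge1$ such that, near $c$, the function $f'(x)/|x-c|^{\gamma_c-1}$ is $\alpha$-Hölder on each side of $c$ and has nonzero one-sided limits at $c$.
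* **(H2)** There is a finite set $P\supset C\cup\partial M$, with at least two points, such that $f(P)\subset P$.
* **(H3)** No critical point is periodic.

The finite sets $P_n=f^{-(n-1)}(P)$, $n\ge1$, increase with $n$. Let $\eta_n$ be the set of closures of the components of $M\setminus P_n$. We call its elements *cells of level $n$*, and write $\lambda_n$ for their maximal length. Two distinct cells of the same level are *neighbours* if they share an endpoint.

**Theorem.** *Assume (H1)–(H3) and $\sum_n\lambda_n^\alpha<\infty$. Then there are constants $K\ge1$ and $b>0$ such that:*

1. *(bounded nearby geometry) $|I|\le K|J|$ whenever $I$ and $J$ are neighbours;*
2. *(bounded geometry) $|J|\ge b|I|$ whenever $I\in\eta_n$, $J\in\eta_{n+1}$ and $J\subset I$.*

A *geometrically finite* map in the sense of Jiang [2, Definition 2] is a $C^1$ map with $f(\partial M)\subset\partial M$ that satisfies (H1)–(H3) and for which $\lambda_n$ decays exponentially. There $C$ is the zero set of $f'$, and $P$ is the union of $\partial M$ and the critical orbits. So the theorem contains the Main Theorem of [2] at full strength. Turning points, inflection points, non-integer exponents, asymmetric critical points, and critical points landing on other critical points are all allowed.

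### Previous work

The theorem for geometrically finite maps is due to Jiang [2]. It was published in [3]; see also the book [4]. The proof in [1, 2] has two stages.

* The first is the $C^{1+\alpha}$-Denjoy–Koebe lemma [1], which bounds the distortion of the derivative of an iterate. Its proof uses a singular change of coordinates at the critical values and uniform expansion away from the critical points. It splits an orbit at its successive visits near $C$, and compares each piece with a critical orbit.
* The second stage [2] deduces the two geometric bounds by two case analyses, with an additional argument for chains of critical points.

I know of no earlier proof at this regularity that avoids such a distortion lemma. Much more general quasisymmetric rigidity theorems are known for smoother maps. Clark and van Strien [6] treat $C^3$ maps with critical points of integer order, and survey earlier work of Jakobson and of de Melo and van Strien on Misiurewicz maps. Their theorem does not apply under (H1).

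### What is new

The contribution is the proof. Its starting point is that bounded nearby geometry is equivalent to an *upper* bound on one cross-ratio per cell. Pulling back by a power map does not increase this cross-ratio, however close the cell is to the critical point, unless the critical point is an endpoint of the cell. Close approaches to $C$, which are the whole difficulty in [1], therefore need no analysis. Only exact hits matter, and by (H3) there are at most $2\,\#C$ of them.

The proof uses no Koebe principle, no expansion estimate, no return times, and no analysis of periodic points or critical chains. It is contained in Section 2 and uses only calculus.

The ingredients have a history. That power maps expand cross-ratios is the classical negative Schwarzian property [8, Chapter IV]; a direct proof is included. Cross-ratio estimates near critical points go back to Yoccoz [10] and Świątek [9]. In particular, the idea of paying a constant only when an interval contains a critical point comes from Świątek's cross-ratio inequality for critical circle maps (see [7, §2]). Jiang notes in [5, §3], for circle coverings, that bounded nearby geometry implies bounded geometry.

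## 2. Proof of the theorem

The interior of a cell of level $n+1$ contains no critical point and its image avoids $P_n$, while the endpoints of the cell are mapped into $P_n$. Hence **$f$ maps each cell of level $n+1$ homeomorphically onto a cell of level $n$.**

For an interval $I$ flanked by intervals $L$ and $R$, and a map $g$ that is continuous and injective on each of the three, put
$$
Q_g(I)=\Big(1+\frac{|gI|}{|gL|}\Big)\Big(1+\frac{|gI|}{|gR|}\Big),
\qquad Q(I)=Q_{\mathrm{id}}(I).
$$
Thus $Q(I)$ is a cross-ratio of the four endpoints. When $I$ is a cell, $L$ and $R$ are always its neighbours. If an endpoint of $I$ lies in $\partial M$, we omit the corresponding factor. Our aim is to bound $Q$ on the set of all cells.

### Power maps

**Lemma 1.** *Let $\phi(x)=\operatorname{sgn}(x)|x|^\gamma$ with $\gamma\ge1$. Let $L,I,R$ be consecutive compact intervals in $\mathbb R$, none having $0$ in its interior. If $0$ is not an endpoint of $I$, then $Q(I)\le Q_\phi(I)$. If it is, then $Q(I)\le2\gamma\,Q_\phi(I)$.*

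*Proof.* In the first case we may assume by symmetry that all three intervals lie in $[0,\infty)$. For $0\le x\le t\le y$ we have $t(x+y-t)\ge xy$, and so
$$
\tfrac12\big(\phi'(t)+\phi'(x+y-t)\big)\ \ge\ \sqrt{\phi'(t)\,\phi'(x+y-t)}\ \ge\ \sqrt{\phi'(x)\,\phi'(y)}.
$$
Integrating over $t\in[x,y]$ and squaring gives, for $x<y$,
$$
\frac{\phi'(x)\,\phi'(y)}{(\phi(y)-\phi(x))^2}\le\frac1{(y-x)^2}. \tag{1}
$$
Now integrate (1) over $L\times R$. The right side gives
$$
\log\frac{(|L|+|I|)(|I|+|R|)}{|I|\,(|L|+|I|+|R|)}=-\log\Big(1-\frac1{Q(I)}\Big).
$$
By a change of variables, the left side gives $-\log(1-1/Q_\phi(I))$. Hence $Q(I)\le Q_\phi(I)$.

In the second case we may assume $L=[-l,0]$, $I=[0,a]$ and $R=[a,r]$. Multiply the two inequalities
$$
1+\frac al\le2\Big(1+\frac{a^\gamma}{l^\gamma}\Big),
\qquad
\frac r{r-a}\le\gamma\,\frac{r^\gamma}{r^\gamma-a^\gamma}.
$$
The first holds because $t\le1+t^\gamma$ for $t\ge0$, and the second because $r^\gamma-a^\gamma\le\gamma r^{\gamma-1}(r-a)$. ∎

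### One application of the map

Let $\chi(I)$ be the number of endpoints of $I$ that are critical.

**Lemma 2.** *There are constants $A$ and $N\ge1$ such that every cell $I$ of level $n>N$ satisfies*
$$
\log Q(I)\ \le\ \log Q(fI)+A\lambda_n^\alpha+A\chi(I). \tag{2}
$$

*Proof.* For $p\in M$ put $\phi_p(x)=\operatorname{sgn}(x-p)|x-p|^{\gamma_p}$, where $\gamma_p=1$ if $p\notin C$. By (H1), $p$ lies in a relatively open interval $U_p$, containing no point of $C\cup\partial M$ other than possibly $p$, such that
$$
|f'|=e^{u_p}\phi_p'\quad\text{on }U_p\setminus C.
$$
Here $u_p$ is bounded, and is $\alpha$-Hölder on each component of $U_p\setminus C$.

Cover $M$ by finitely many $U_p$. Let $H$ bound the oscillations and the Hölder constants of the corresponding $u_p$, and let $\Gamma$ bound the exponents. Since $\lambda_n\to0$, there is $N$ such that, for every cell $I$ of level $n>N$, the union $T$ of $I$ and its neighbours lies in one of these $U_p$.

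Fix such $I$ and $p$, and write $\phi=\phi_p$, $u=u_p$, $\chi=\chi(I)$. We pass from $Q(I)$ to $Q(fI)$ in three steps.

**(a)** $Q(I)\le(2\Gamma)^\chi\,Q_\phi(I)$.

If $p\notin C$, then $\phi$ is a translation and there is nothing to prove. If $p\in C$, then $I$ has two neighbours and $p$ is interior to no cell, so this is Lemma 1.

**(b)** $Q_\phi(I)\le e^{2v}\,Q_f(I)$, where $v$ is the oscillation of $u$ on $T\setminus C$.

Indeed, $|fJ|=\int_Je^u\phi'$ for each of the cells $J$ making up $T$. So $|\phi I|/|\phi J|\le e^v|fI|/|fJ|$ for each neighbour $J$.

**(c)** $Q_f(I)\le2^\chi\,Q(fI)$.

Let $J$ be the neighbour of $I$ at an endpoint $x$. Both $fI$ and $fJ$ are cells of level $n-1$ with endpoint $f(x)$. If they are different, the factor $1+|fI|/|fJ|$ is the factor of $Q(fI)$ belonging to $f(x)$. If they are equal, that factor is $2$, and $x$ is critical because $f$ is not injective near $x$. The two endpoints of $I$ have different images, and every factor of $Q(fI)$ is at least $1$. This gives (c).

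It remains to bound $v$. Always $v\le H$. If $\chi=0$, then $T$ has no critical point in its interior, so $v\le H|T|^\alpha\le3H\lambda_n^\alpha$. Multiplying (a), (b) and (c) now gives (2) with $A=6H+\log(4\Gamma)$. ∎

### Summation

Let $I$ be a cell of level $n>N$. By (H3), the orbit of each endpoint of $I$ visits each critical point at most once. Therefore
$$
\sum_{j=0}^{n-N-1}\chi(f^jI)\le2\,\#C .
$$
Adding (2) for $I,fI,\dots,f^{n-N-1}I$ gives
$$
\log Q(I)\ \le\ \max_{J\in\eta_N}\log Q(J)+A\sum_{k>N}\lambda_k^\alpha+2A\,\#C .
$$
The right side is finite and independent of $I$, and there are only finitely many cells of level at most $N$. So $Q\le K$ on all cells, for some $K\ge1$. If $J$ is a neighbour of $I$, then $|I|/|J|\le Q(I)\le K$. This proves part 1.

For part 2, let $m=\#\eta_2$. A cell $I\in\eta_n$ is a union of at most $m$ consecutive cells of level $n+1$, because $f^{n-1}$ is injective on $I$ and sends them to cells of level $2$. If $J$ is one of them, part 1 gives $|I|\le mK^{m-1}|J|$. This completes the proof of the theorem. ∎

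## 3. Complements

Nothing in this section is needed for the theorem.

### Dini regularity suffices

Hölder continuity was used only in the bound $v\le H|T|^\alpha$. Suppose instead that the bounded functions $u_p$ have a nondecreasing modulus of continuity $\omega$ on each component of $U_p\setminus C$. Then $v\le\omega(3\lambda_n)$ when $\chi=0$. So the same proof works whenever $\lambda_n\to0$ and $\sum_n\omega(3\lambda_n)<\infty$. In particular, it works if $\lambda_n$ decays exponentially and $\int_0^1\omega(t)\,dt/t<\infty$.

### Summability implies exponential decay

**Corollary 1.** *Under the hypotheses of the theorem there are $k\ge1$ and $\theta<1$ such that $|J|\le\theta|I|$ whenever $I\in\eta_n$, $J\in\eta_{n+k}$ and $J\subset I$. In particular, $\lambda_n$ decays exponentially.*

*Proof.* Choose $k$ so that $\lambda_{k+1}$ is smaller than the length of every cell of level $1$. Each such cell then has a point of $P_{k+1}$ in its interior. Pulling back by $f^{n-1}$, we see that each $I\in\eta_n$ contains at least two cells of level $n+k$. Each of them has length at least $b^k|I|$, so $\theta=1-b^k$ works. ∎

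Thus the exponential decay condition in Jiang's definition can be replaced by $\sum\lambda_n^\alpha<\infty$ without changing the class of maps.

### Quasisymmetric conjugacy

For completeness we derive Jiang's main application [2, Theorem B], by the standard argument.

**Corollary 2.** *Let $f$ and $g$ be geometrically finite, and let $h$ be a homeomorphism of $M$ with $h\circ f=g\circ h$. Then $h$ is quasisymmetric: the ratio $|hX|/|hY|$ is bounded over all pairs of adjacent intervals $X,Y$ of equal length.*

*Proof.* Let $P^f$ and $P^g$ be the finite sets defining the partitions of $f$ and $g$. A conjugacy need not match critical points of inflection type, so we use $P=P^f\cup h^{-1}(P^g)$ for $f$, and $h(P)$ for $g$. These sets satisfy (H2), and enlarging the sets does not increase $\lambda_n$. The theorem therefore applies to both maps, with common constants $K$ and $b$, and $h$ sends cells to cells of the same level.

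By Corollary 1 there is $s$ such that $6K^2|I|\le|I'|$ whenever $I\subset I'$ are cells of $f$ whose levels differ by $s$. Write $T(I)$ for the union of a cell $I$ and its neighbours.

Let $|X|=|Y|=t$, and let $n$ be the least level at which $Y$ contains a cell $J$ of $f$. If $n\le s+1$, then $|hY|\ge|hJ|$ is bounded below by a positive constant, and we are done.

Otherwise take $J\subset I\subset I'$, with $I$ of level $n-1$ and $I'$ of level $n-1-s$. The interval $Y$ meets $I$ and contains no cell of level $n-1$, so $Y\subset T(I)$. Hence
$$
t\le3K|I|\le|I'|/(2K).
$$
Each neighbour of $I'$ therefore has length at least $2t$. Since $X\cup Y$ meets $I'$, it lies in $T(I')$. Applying the theorem to $g$, we obtain
$$
|hX|\le3K|hI'|\le3Kb^{-s-1}|hJ|\le3Kb^{-s-1}|hY|. \qquad ∎
$$
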